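\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathsf A}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\mult}{\mathsf m}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\tG}{\tilde G}
\newcommand{\tC}{\tilde C}
\newcommand{\tg}{\tilde g}

\begin{document}

\title[Totally geodesic families of abelian covers]{Sharp bounds for totally geodesic families of Pryms of abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical criterion that decides whether the Jacobians, or the Pryms, of a family of abelian covers of $\PP^1$ form a totally geodesic subvariety. As a consequence, if a non-constant family of such Pryms is totally geodesic, then the Pryms have dimension at most $24$, the covering curves have genus at most $49$ and the group has order at most $64$. These bounds are attained. They need no assumption on the abelian group or on the differential of the Prym map. We also show that a totally geodesic family of Pryms fills the Shimura variety defined by the group action, with exactly $45$ exceptions, which we list. For Jacobians there is no exception.
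\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Coleman--Oort problem, and its analogue for Prym varieties, for families of abelian covers of $\PP^1$. In such a family the group and the local monodromies are fixed, and all the $r$ branch points move. The question is when the associated abelian varieties sweep out a Shimura subvariety of their moduli space, or more generally a subvariety that is totally geodesic for the Siegel metric. Frediani \cite{F} bounded the genus of these families in terms of the group, under additional hypotheses in the Prym case. We obtain the optimal bounds, which are independent of the group.

We begin with the Torelli map. A family of $G$-covers $C_t\to\PP^1$ of genus $g\ge2$ gives a Shimura subvariety of $\A_g$ if
\begin{equation}\tag{$*$}
\dim (S^2H^0(K_{C_t}))^G=r-3,
\end{equation}
see \cite{Mo,FGP}. The converse is due to Moonen \cite{Mo} for cyclic groups. For abelian groups it was studied by Mohajer and Zuo \cite{MZ}, in particular for $r=4$, and under hypotheses on the eigenspaces or on the Jacobians in \cite{Moh1,ST}. Obstructions to being totally geodesic were found in \cite{CFG,F}. The recent preprint \cite{CO} excludes all positive-dimensional Shimura subvarieties generically contained in the Torelli locus for $g\ge1000$. For abelian covers we have the following.

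\begin{theorem}\label{A}
Let $\sZ\subset\A_g$ be given by a family of abelian covers of $\PP^1$ with $g\ge2$ and $r\ge4$. Then $\sZ$ is totally geodesic if and only if $(*)$ holds. In this case $g\le7$, and the family is one of those listed by Moonen \cite{Mo} and Moonen--Oort \cite{MO}.
\end{theorem}

For the last assertion we prove that $g\le37$ and then quote the computer classification of the families satisfying $(*)$ with $g\le100$, due to Conti, Ghigi and Pignatelli \cite{CGP}. Nothing else in the paper depends on a computer.

Our main results concern Pryms. Let $\tC_t\to\PP^1$ be a family of covers of genus $\tg$ with abelian group $\tG$, and let $\sigma\in\tG$ be an involution. Let $g$ be the genus of $C_t=\tC_t/\langle\sigma\rangle$ and $b$ the number of fixed points of $\sigma$. The Prym varieties $P(\tC_t,C_t)$ have dimension $p=\tg-g=g-1+b/2$. Let $\sZ$ be the closure of their locus in the moduli space $\A_p^\delta$ of polarised abelian varieties. If $V_-$ is the anti-invariant part of $H^0(K_{\tC_t})$, the codifferential of the Prym map of the family is the multiplication map
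\[
\mult:(S^2V_-)^{\tG}\longrightarrow H^0(K_{\tC_t}^{\otimes2})^{\tG}.
\]
By \cite[Theorem 1.3]{F}, if $\tG=(\Z/N\Z)^m$, the map $\mult$ is generically surjective and $\sZ$ is totally geodesic, then $\tg\le M(N)$ for a constant depending on $N$. We remove both hypotheses and find the best constant.

\begin{theorem}\label{B}
Let $\tG$ be any finite abelian group and $\sigma\in\tG$ any involution. If $\sZ\subset\A_p^\delta$ is totally geodesic and is not a point, then
\[
p\le24,\qquad \tg\le49,\qquad \#\tG\le64,\qquad r\le12,\qquad \dim\sZ\le6 .
\]
Each of these bounds is attained. Exactly two families have $p=24$: one with $\tG=(\Z/8\Z)^2$, $\tg=49$, $b=0$, and one with $\tG=\Z/48\Z$, $\tg=47$, $b=4$.
\end{theorem}

Families are counted up to isomorphisms of $(\tG,\sigma)$ and renumbering of the branch points. Points have to be excluded, since constant families of Pryms occur in arbitrarily large dimension (Example 4).

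The Shimura subvarieties found by computer searches in \cite{CFGP,FG,FGM} are based on the sufficient condition that $\mult$ be an isomorphism. Frediani asks in \cite{F} whether this condition is necessary for abelian covers. For $r=4$, necessity is asserted in \cite[Theorem 5.2]{Moh2} under a hypothesis on the Prym map in positive characteristic. In general the answer is negative, and we determine all the exceptions.

\begin{theorem}\label{C}
For a family of Pryms of abelian covers the following are equivalent:
\begin{enumerate}
\item $\sZ$ is totally geodesic;
\item $\sZ$ is a Shimura subvariety;
\item either $\mult$ is injective at the general point, or $r=4$ and the family is one of the $45$ families of Table \ref{table}.
\end{enumerate}
For the $45$ families $\mult$ is surjective and not injective. Every other totally geodesic family with $\dim\sZ>0$ has $\#\tG\le32$ and $p\le16$.
\end{theorem}

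We do not tabulate the families with $\mult$ injective. The bounds above and Theorem \ref{criterion} reduce their enumeration to a finite numerical check.

The proofs start from the quadrics used in \cite{CFG,F}. We evaluate them on the curvature tensor, one eigenspace at a time, and then determine when two eigenspaces have the same period map. This gives a numerical criterion for $\sZ$ to be totally geodesic. For $r=4$ the criterion says that a coset of a lattice meets an octahedron only in the vertices of a box, and we classify the relevant cosets. For $r\ge5$ we average over the characters.

Section 2 fixes the notation and contains the averaging formulae. In Section 3 we prove the criterion and Theorem \ref{A}. In Section 4 we prove Theorems \ref{B} and \ref{C} and describe the extremal examples.

\section{Abelian covers of $\PP^1$}

We refer to \cite{MZ,W} and \cite[Section 2]{F} for the construction of abelian covers and of their holomorphic forms.

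Let $G$ be a finite abelian group generated by non-zero elements $\gamma_1,\dots,\gamma_r$ with $\sum\gamma_j=0$, and let $m_j$ be the order of $\gamma_j$. Let $\T$ be the universal cover of the space of $r$-tuples of distinct points of $\C$. For $t\in\T$ let $C_t\to\PP^1$ be the $G$-cover with local monodromy $\gamma_j$ at $t_j$.

We identify $\chi\in G^*=\operatorname{Hom}(G,\Q/\Z)$ with $(a_1,\dots,a_r)$, where $a_j\in[0,1)$ represents $\chi(\gamma_j)$. Its \emph{support} is $S_\chi=\{j:a_j\ne0\}$, and $s_\chi=\#S_\chi$. For $\chi\neq0$ put $d_\chi=\sum a_j-1$, so that $d_\chi+d_{-\chi}=s_\chi-2$. We label the eigenspaces $H_\chi\subset H^1(C_t,\C)$ so that $V_\chi=H_\chi^{1,0}$ has the basis
\[
\omega_{\chi,\nu}=\zeta^\nu\prod_j(\zeta-t_j)^{-a_j}\,d\zeta,\qquad 0\le\nu<d_\chi ,
\]
where $\zeta$ is the coordinate on $\PP^1$.

Call $\chi$ \emph{moving} if $\chi\ne0$ and $d_\chi,d_{-\chi}>0$. In that case the period domain $D_\chi=D_{-\chi}$ of $H_\chi+H_{-\chi}$ is the symmetric domain of $SU(d_\chi,d_{-\chi})$ if $2\chi\ne0$, and the Siegel space of genus $d_\chi$ if $2\chi=0$. For the other characters it is a point. The codifferential of the period map $\Phi_\chi:\T\to D_\chi$ is the multiplication
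\begin{equation}\label{product}
\omega_{\chi,\nu}\cdot\omega_{-\chi,\nu'}=\frac{\zeta^{\nu+\nu'}\,d\zeta^2}{\prod_{j\in S_\chi}(\zeta-t_j)} .
\end{equation}
The exponent $\nu+\nu'$ takes all values from $0$ to $s_\chi-4$, so these products span the cotangent space of the moduli space $\mathsf M_{0,S_\chi}$ of the points $(t_j)_{j\in S_\chi}$. Hence $\Phi_\chi$ is locally the projection to $\mathsf M_{0,S_\chi}$ followed by an immersion.

A moving character is \emph{tight} if $\dim D_\chi=s_\chi-3$. This means that either $\min(d_\chi,d_{-\chi})=1$, and $D_\chi$ is a ball as in \cite{DM}, or $2\chi=0$ and $s_\chi=6$.

Two moving characters $\chi,\chi'$ are \emph{equivalent} if $\chi'=\pm\chi$, or if they have the same support of four elements and $\chi'=\pm\pi\chi$, where $\pi$ is in the Klein four-group of permutations of the support.

We treat Jacobians and Pryms together. In the \emph{Torelli case} put $\X=G^*$. In the \emph{Prym case} an involution $\sigma\in G$ is given, and $\X$ is the set of \emph{odd} characters, those with $\chi(\sigma)=1/2$. In both cases $\X=-\X$ is a coset of a subgroup of $G^*$. Put $n=\#\X$. We denote by $\sZ$ the closure of the locus of the Jacobians, respectively of the Pryms.

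A \emph{class} is an equivalence class of the set of moving characters in $\X$. It is \emph{exceptional} if it is not of the form $\{\pm\chi\}$.

Characters with four-point support have a convenient description. Let $S=\{1,2,3,4\}$. For $a\in\R^4$ with $\sum a_j=2$ put
\[
v(a)=(x,y,z)=(a_1+a_2-1,\ a_1+a_3-1,\ a_1+a_4-1),
\]
so that
\begin{equation}\label{inverse}
a=\tfrac12(1+x+y+z,\ 1+x-y-z,\ 1-x+y-z,\ 1-x-y+z).
\end{equation}
Write $|v|=|x|+|y|+|z|$. Then $0<a_j<1$ for all $j$ if and only if $v(a)$ lies in the octahedron $O=\{|v|<1\}$. Two vectors $a$ are congruent modulo $\Z^4$ if and only if their images are congruent modulo the lattice
\[
\Lambda=\{(X,Y,Z)\in\Z^3: X+Y+Z\text{ even}\},
\]
which has covolume $2$.

Suppose that some character in $\X$ is supported in $S$. Let $M\subset\R^3$ be the set of all $v(a)$ such that $a$ represents such a character. Then $M=-M$ is a coset of a lattice $L\supset\Lambda$, and $[L:\Lambda]=n$ if $r=4$. The points of $M\cap O$ correspond bijectively to the moving characters in $\X$ with support $S$. The Klein group and $-1$ generate the eight sign changes of $(x,y,z)$, so equivalence means equality up to signs. All the permutations of $S$, together with $-1$, give the $48$ signed permutations of the coordinates.

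We turn to averages. Let $\|u\|$ be the distance from $u$ to $\Z$, and put $q(u)=\|u\|(1-\|u\|)$. On the subgroup of order $h$ of $\Q/\Z$ the mean of $q$ is $(1-h^{-2})/6$. The mean of $\|\cdot\|$ on a coset of this subgroup is $1/4$ if $h$ is even. If $h$ is odd, it is smallest for the subgroup itself, where it equals $(1-h^{-2})/4$. In particular it is at least $2/9$ whenever $h\ge2$.

For $\gamma\in G$ of order $m$ put
\[
w(\gamma)=\begin{cases}-2/m^2&\text{in the Prym case, if }\sigma\in\langle\gamma\rangle,\\ 1/m^2&\text{otherwise.}\end{cases}
\]
As $\chi$ runs through $\X$, the value $\chi(\gamma)$ is equidistributed among the odd multiples of $1/m$ in the first case, and among all the multiples of $1/m$ in the second. Hence the mean of $q(\chi(\gamma))$ is $(1-w(\gamma))/6$. Similarly, the mean $f_j$ of $\|\chi(\gamma_j)\|$ satisfies
\begin{equation}\label{means}
f_j\ge\tfrac14\ \text{ if $m_j$ is even},\qquad f_j=\tfrac14(1-m_j^{-2})\ge\tfrac29\ \text{ if $m_j$ is odd}.
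\end{equation}

The next identity is suggested by the formulae for the degrees of the eigenbundles of the Hodge bundle \cite{EKZ,Fe,W}. Its proof is elementary.

\begin{lemma}\label{degree}
Let $r=4$ and $B=1+\sum_{j=2}^4w(\gamma_1+\gamma_j)-\sum_{j=1}^4w(\gamma_j)$. Then
\[
nB=6\sum_{v\in M\cap O}(1-|v|).
\]
\end{lemma}

\begin{proof}
The function $\Delta(\chi)=\sum_{j=1}^4q(a_j)-\sum_{j=2}^4q(a_1+a_j)$ is even, and its mean on $\X$ is $B/6$. If $\chi$ is moving, \eqref{inverse} shows that the two sums are $1-x^2-y^2-z^2$ and $|v|-x^2-y^2-z^2$. So $\Delta(\chi)=1-|v|$. If $\chi\neq0$ is not moving, we may assume $\sum a_j=1$, and both sums equal $2\sum_{i<j}a_ia_j$. Finally $\Delta(0)=0$.
\end{proof}

\section{Totally geodesic subvarieties in the Torelli locus}

A subvariety is totally geodesic if it is the image of a complete connected totally geodesic submanifold of the Siegel space. Shimura subvarieties have this property, see \cite{MO}. The results of this section up to Lemma \ref{conseq} hold in both the Torelli and the Prym case.

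The first lemma is a version of \cite[Theorems 1.1 and 4.2]{F} for a single eigenspace. It uses the same quadrics.

\begin{lemma}\label{tight}
Let $\chi$ be moving. If $\Phi_\chi(\T)$ lies in a totally geodesic complex submanifold of $D_\chi$ of dimension $s_\chi-3$, then $\chi$ is tight.
\end{lemma}

\begin{proof}
Write $\omega_\nu=\omega_{\chi,\nu}$ and $\omega'_\nu=\omega_{-\chi,\nu}$. Tangent vectors of $D_\chi$ are bilinear forms on $V_\chi\times V_{-\chi}$, symmetric if $2\chi=0$. In orthonormal bases for the Hodge metric, the curvature $R(U_1,\overline U_2)U_3$ is a non-zero multiple of
\[
\{U_1,U_2,U_3\}=U_1U_2^*U_3+U_3U_2^*U_1 .
\]
For every $t$, the image $T$ of $d\Phi_\chi$ is the tangent space of the given submanifold. So $T$ is closed under this product.

Define $e_\zeta\in V_\chi^*$ and $e'_\zeta\in V_{-\chi}^*$ by $e_\zeta(\omega_\nu)=\zeta^\nu$ and $e'_\zeta(\omega'_\nu)=\zeta^\nu$. The space $T$ is the annihilator of the kernel of the multiplication, so it contains $e_\zeta\otimes e'_\zeta$ by \eqref{product}. Take $U_i=e_{\zeta_i}\otimes e'_{\zeta_i}$, and put $h_{ij}=\langle e_{\zeta_i},e_{\zeta_j}\rangle$ and $h'_{ij}=\langle e'_{\zeta_i},e'_{\zeta_j}\rangle$. Then
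\begin{equation}\label{triple}
\{U_1,U_2,U_3\}=h'_{12}h_{32}\,e_{\zeta_1}\otimes e'_{\zeta_3}+h'_{32}h_{12}\,e_{\zeta_3}\otimes e'_{\zeta_1}
\end{equation}
must vanish on the kernel of the multiplication.

If $2\chi=0$ and $d_\chi\ge3$, the kernel contains $\omega_0\odot\omega_2-\omega_1\odot\omega_1$. On it \eqref{triple} takes the value $h_{12}h_{32}(\zeta_1-\zeta_3)^2$, which is not identically zero. This is a contradiction.

Suppose that $2\chi\ne0$ and $d_\chi,d_{-\chi}\ge2$. Evaluating \eqref{triple} on $\omega_0\otimes\omega'_1-\omega_1\otimes\omega'_0$ gives
\[
(\zeta_3-\zeta_1)(h'_{12}h_{32}-h'_{32}h_{12})=0 .
\]
So $h_{12}/h'_{12}$ is independent of $\zeta_1$, and by Hermitian symmetry also of $\zeta_2$. The coefficients of the polynomial $h_{12}$ in $\zeta_1,\bar\zeta_2$ form the Gram matrix of the basis dual to $(\omega_\nu)$, and likewise for $h'_{12}$. Hence $d_\chi=d_{-\chi}$, and the Gram matrices of $(\omega_\nu)$ and $(\omega'_\nu)$ are proportional. In particular the Hodge norms satisfy
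\begin{equation}\label{ratio}
\|\omega_0\|/\|\omega_1\|=\|\omega'_0\|/\|\omega'_1\|\quad\text{for every }t .
\end{equation}

Since $d_\chi=d_{-\chi}$, the non-zero $a_j$ have mean $1/2$. They are not all equal to $1/2$, so the two largest, say $a_1$ and $a_2$, have sum greater than $1$. Put $t_1=0$ and let $t_2\to0$. Up to a constant factor,
\[
\|\omega_\nu\|^2=\int_\C|\zeta|^{2\nu}\prod_{j\in S_\chi}|\zeta-t_j|^{-2a_j},
\]
and for $\omega'_\nu$ one replaces $a_j$ by $1-a_j$. Thus $\|\omega_0\|\to\infty$, while $\|\omega_1\|$, $\|\omega'_0\|$ and $\|\omega'_1\|$ have finite non-zero limits. This contradicts \eqref{ratio}.
\end{proof}

Coincidences between eigenspaces were studied by Rohde \cite{R} for cyclic covers, and the four-point period maps are described in \cite{W}. We need the following statement.

\begin{lemma}\label{same}
Let $\chi,\chi'$ be tight. If $\Phi_{\chi'}=\varphi\circ\Phi_\chi$ for a biholomorphism $\varphi:D_\chi\to D_{\chi'}$, then $\chi$ and $\chi'$ are equivalent.
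\end{lemma}

\begin{proof}
The map $\Phi_\chi$ depends on $t_j$ exactly when $j\in S_\chi$, so the two characters have the same support $S$. If the domains are Siegel spaces of genus two, both characters have order two, and they are equal.

Otherwise the domains are balls, and after changing signs $d_\chi=d_{\chi'}=1$. Then $D_\chi\subset\PP(H_\chi)$ and $\Phi_\chi=[F]$, where $F(t)$ is the cohomology class of $\omega_{\chi,0}$. Define $F'$ in the same way. Biholomorphisms of balls are projective. After a linear identification we therefore have $F'=\lambda F$, with $\lambda$ a nowhere zero holomorphic function.

Let $\#S\ge5$ and $\partial_j=\partial/\partial t_j$. Differentiating $\omega_{\chi,0}$ gives the classical equations
\[
(t_i-t_j)\partial_i\partial_jF=a_j\partial_iF-a_i\partial_jF\qquad(i\ne j),
\]
and $F'$ satisfies the same equations with $a'$ in place of $a$. For distinct $i,j\in S$ the vectors $F,\partial_iF,\partial_jF$ are independent, because $\partial_i,\partial_j$ are independent on $\mathsf M_{0,S}$. Substituting $F'=\lambda F$ and comparing the coefficients of $\partial_iF$, we get
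\[
a'_j-a_j=(t_i-t_j)\,\partial_j\log\lambda .
\]
Two different choices of $i$ show that both sides vanish. So $\chi'=\chi$.

If $\#S=4$, then $\Phi_\chi$, as a function of the cross-ratio, is a Schwarz triangle map. Its exponent difference at $t_1=t_j$ is $|a_1+a_j-1|$, see \cite{DM,W}. These three numbers are determined by the Schwarzian derivative, which is unchanged by $\varphi$. So $v(a)$ and $v(a')$ agree up to signs.
\end{proof}

We shall use the GM-MDS theorem of Lovett and Yildiz--Hassibi in the following form. It is \cite[Theorem 1.7]{L} with $k=r-3$, applied to the indicator vectors of the complements of the $S_i$.

\smallskip
\emph{Let $S_1,\dots,S_l\subset\{1,\dots,r\}$ have at least four elements each, and suppose that}
\begin{equation}\label{hall}
\sum_{i\in I}(\#S_i-3)\le\#\bigcup_{i\in I}S_i-3\qquad\text{for all }\emptyset\ne I\subset\{1,\dots,l\}.
\end{equation}
\emph{Then for general $t$ the polynomials $\zeta^\nu\prod_{j\notin S_i}(\zeta-t_j)$, with $1\le i\le l$ and $0\le\nu\le\#S_i-4$, are linearly independent.}
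\smallskip

The relation between \eqref{hall} and products of forgetful maps of $\mathsf M_{0,r}$ also appears in \cite{BELL}.

\begin{theorem}\label{criterion}
Let $\chi_1,\dots,\chi_l$ represent the classes, and let $S_1,\dots,S_l$ be their supports. The following are equivalent:
\begin{enumerate}
\item $\sZ$ is totally geodesic;
\item $\sZ$ is a Shimura subvariety;
\item all the $\chi_i$ are tight and \eqref{hall} holds.
\end{enumerate}
In this case $\dim\sZ=\sum_i(\#S_i-3)$.
\end{theorem}

\begin{proof}
The fixed locus of $G$ in the Siegel space is $D=\prod D_\chi$, with one factor for each pair $\pm\chi$ of moving characters in $\X$. It is totally geodesic. The period map $\Phi=(\Phi_\chi):\T\to D$ has generic rank $\dim\sZ$.

$(1)\Rightarrow(3)$. By Baire's theorem and analytic continuation, $\Phi(\T)$ lies in one of the totally geodesic submanifolds $W$ covering $\sZ$. It contains an open subset of $W$, so $W$ is complex and is contained in $D$. The projection $W_\chi$ of $W$ to $D_\chi$ is a complete totally geodesic complex submanifold, and $W\to W_\chi$ is a submersion. Hence $\dim W_\chi$ is the rank of $\Phi_\chi$, namely $s_\chi-3$. By Lemma \ref{tight}, $\chi$ is tight and $W_\chi=D_\chi$.

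Let $\mathfrak g_\chi$ be the simple Lie algebra of automorphisms of $D_\chi$. Let $\mathfrak p\subset\bigoplus\mathfrak g_\chi$ be the Lie triple system of $W$ at a point. The subalgebra $\mathfrak p+[\mathfrak p,\mathfrak p]$ surjects onto each $\mathfrak g_\chi$, so by Goursat's lemma it is a product of diagonals. Thus the factors of $D$ are partitioned into blocks, and $W$ is a product with one factor for each block. This factor maps biholomorphically onto every $D_\chi$ of its block.

By Lemma \ref{same}, the $\chi_i$ belong to distinct blocks. Therefore $\T\to\prod_{i\in I}D_{\chi_i}$ is generically a submersion. It depends only on the moduli of the points indexed by $\bigcup_{i\in I}S_i$, and \eqref{hall} follows.

$(3)\Rightarrow(2)$. By \eqref{product} and the GM-MDS theorem, the images of the codifferentials of the $\Phi_{\chi_i}$ are independent at a general point. So
\[
\dim\sZ\ge\sum(\#S_i-3)=\dim\prod D_{\chi_i}.
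\]

Suppose that $\#S_i=4$ and that $\chi'=\pi\chi_i\in\X$, with $\pi$ in the Klein group. A M\"obius transformation permutes the points $(t_j)_{j\in S_i}$ according to $\pi$. It lifts to an isomorphism between the cyclic covers $C_t/\ker\chi'$ and $C_t/\ker\chi_i$, and the lift can be chosen continuously on $\T$. This gives a flat rational endomorphism $\epsilon$ of $\bigoplus_{\chi\in\X}H_\chi$. It preserves the Hodge structure for all $t$ and maps $H_{\chi_i}$ isomorphically onto $H_{\chi'}$.

Consider the locus in $D$ where all these $\epsilon$ preserve the Hodge structure, and let $W'$ be its component containing $\Phi(\T)$. The image of $W'$ is a Shimura subvariety of PEL type containing $\sZ$. On $W'$ we have $V_{\chi'}=\epsilon(V_{\chi_i})$, so $W'$ injects into $\prod D_{\chi_i}$. Hence $\dim W'\le\dim\sZ$, and this Shimura subvariety equals $\sZ$. This also proves the formula for the dimension.

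The implication $(2)\Rightarrow(1)$ was recalled above.
\end{proof}

For a character $\chi$ put $\|\chi\|=\sum_j\|a_j\|$. Its mean on $\X$ is $f=\sum_jf_j$. For $\chi\ne0$ we have $\|\chi\|\le1+\min(d_\chi,d_{-\chi})$. So $\|\chi\|\le1$ if $\chi$ is not moving, and $\|\chi\|\le2$ if $D_\chi$ is a ball. The remaining tight characters have $\|\chi\|=3$.

\begin{lemma}\label{conseq}
Assume that $\sZ$ is totally geodesic.
\begin{enumerate}
\item Let $\chi\in\X$ be moving with $s_\chi=4$, and let $v=(x,y,z)$ be the corresponding point of $M$. Then $M\cap O\subset\{(\pm x,\pm y,\pm z)\}$, and either $v=0$ or $|v|\ge1/3$.
\item In the Torelli case no class is exceptional.
\item If no class is exceptional, then
\begin{equation}\label{ineq}
n(f-1)\le\tfrac43(r-3),\qquad n(2f-3)\le r-3 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{hall} only one class has support $S_\chi$. If $v\ne0$, the point $3v\in M$ must therefore lie outside $O$.

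(2) An exceptional class contains two non-opposite points that differ in a single sign. We may write them as $(x,y,\pm z)$ with $z>0$ and $(x,y)\ne(0,0)$. Then $(0,0,2z)\in L$. If $0\in\X$, then $(0,0,1)\in M$. So $(0,0,1-2z)\in M\cap O$, contrary to (1).

(3) Let $\chi$ be as in (1), with $v\neq0$. The numbers $a_j-\frac12$ have sum zero, and their largest absolute value is $|v|/2$. Hence
\[
\|\chi\|=2-\sum|a_j-\tfrac12|\le2-|v|\le\tfrac53 .
\]
The left sides of \eqref{ineq} are the sums over $\X$ of $\|\chi\|-1$ and of $2\|\chi\|-3$. Non-moving characters contribute at most $0$. The contributions of a class are bounded as follows:
\[
\begin{array}{l|cc}
 &\sum(\|\chi\|-1)&\sum(2\|\chi\|-3)\\ \hline
s_\chi=4,\ 2\chi=0&1&1\\
s_\chi=4,\ 2\chi\ne0&4/3&2/3\\
s_\chi\ge5,\ 2\chi\ne0&2&2\\
s_\chi=6,\ 2\chi=0&2&3
\end{array}
\]
These are at most $\frac43(s_\chi-3)$ and $s_\chi-3$ respectively. Now apply \eqref{hall}.
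\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By the Torelli theorem $\dim\sZ=r-3$, so $(*)$ says that $\dim D=\dim\sZ$. This implies that $\sZ$ is totally geodesic. The converse follows from Theorem \ref{criterion} and Lemma \ref{conseq}(2).

Assume now that $\sZ$ is totally geodesic. Here $n=\#G$, and $g\le1+n(r-2)/2$ by the Riemann--Hurwitz formula.

Let $r=4$. At most two of the $\gamma_j$ are involutions, for otherwise all four are and $g=1$. So $B>1-\frac24-\frac29=\frac5{18}$. Lemmas \ref{degree} and \ref{conseq} give $nB\le8$. Hence $n\le28$ and $g\le29$.

If $5\le r\le9$, then \eqref{means} and \eqref{ineq} give $n\le12(r-3)/(2r-9)$, and so $g\le37$.

Let $r\ge10$. The second inequality in \eqref{ineq} gives $n\le9(r-3)/(4r-27)<5$. If $n=4$, then $f\ge r/4$ and the same inequality fails. If $n\le3$, a non-zero character has $\|\chi\|\ge r/3>3$, which is impossible.

Thus $g\le37$. By the main theorem of \cite{CGP}, the positive-dimensional families of Galois covers of $\PP^1$ satisfying $(*)$ with $2\le g\le100$ are those of \cite{FGP}. They have $g\le7$, and the abelian ones are those of \cite{Mo,MO}.
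\end{proof}

\noindent{\bf Example.} Let $r=5$ and $G=(\Z/2\Z)^4$, so that $g=5$. All the $d_\chi$ are at most $1$, and \cite[Theorem 1.1]{F} does not apply. There are five classes, one for each set of four branch points. Since $5>r-3$, condition \eqref{hall} fails and $\sZ$ is not totally geodesic.

\section{Totally geodesic subvarieties in the Prym loci}

We now consider the Prym case and write $\tG$ for the group, so that $\#\tG=2n$. We have
\begin{equation}\label{dimp}
2p=\sum_{\chi\in\X}(s_\chi-2)=n\Big(r-2-\sum_{\sigma\notin\langle\gamma_j\rangle}\frac1{m_j}\Big),\qquad \tg=2p+1-\frac b2 .
\end{equation}

We first classify the exceptional classes. For $v=(x,y,z)$ put
\[
L_v=\Lambda+\Z(2x,2y,0)+\Z(0,0,2z).
\]

\begin{table}[ht]
\caption{The exceptional families: $M=v+L$ and $\#\tG=2n$. The odd characters are obtained from the points of $M$ by \eqref{inverse}.}\label{table}
\footnotesize
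\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llllcc@{}}
\toprule
Type&$v$&$L$&Parameters&$n$&No.\\
\midrule
I&$(\frac1P,\frac1Q,\frac1R)$&$\frac2P\Z\times\frac2Q\Z\times\frac2R\Z$&$(P,Q)=(2,4)$, $R=6,8,10,12$&$\frac{PQR}4$&9\\
&&&$(P,Q)=(2,6)$, $R=6,8$\\
&&&$(P,Q)=(2,8)$, $R=8$\\
&&&$(P,Q)=(4,4)$, $R=4,6$\\
II&$(\frac1P,\frac1Q,0)$&$\frac2P\Z\times\frac2Q\Z\times\frac1\ell\Z$&$(P,Q)=(2,4)$, $\ell=1,2,3,4$&$\frac{PQ\ell}2$&9\\
&&&$(P,Q)=(2,6)$, $\ell=1,2,3$\\
&&&$(P,Q)=(4,4)$, $\ell=1,2$\\
II$'$&$(\frac12,\frac1Q,0)$&$\Z^3+\Z(0,\frac1Q,\frac12)$&$Q=4,6$&$2Q$&2\\
III&$(\frac1Q,\frac1Q,\frac1R)$&$L_v$&$Q=4$, $R=3,4,5,6$&$\frac{QR}2$&12\\
&&&$Q=6,8$, $R=2,3,4$\\
&&&$Q=10,12$, $R=2$\\
III$'$&$(\frac1Q,\frac1Q,\frac12)$&$L_v+\Z(\frac12+c,c,0)$&$c=0$, $Q=6,8,10,12$&$2Q$&6\\
&&&$c=\frac1Q$, $Q=8,12$\\
IV&$(\frac2Q,\frac1Q,\frac12)$&$L_v$&$Q=8,10,12,14,16,18$&$Q$&6\\
V&$(\frac14,\frac1{12},\frac12)$&$L_v$&&$12$&1\\
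\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{list}
Let $M=-M$ be a coset of a lattice $L\supset\Lambda$. The set $M\cap O$ has more than two points, all equal up to signs of the coordinates, if and only if $M$ appears in Table \ref{table} up to a signed permutation. The table defines $45$ distinct families of Pryms with $r=4$.
\end{proposition}

\begin{proof}
Suppose that $M\cap O\subset\{(\pm x,\pm y,\pm z)\}$ has $k>2$ points. They lie on a sphere and $O$ is convex, so their convex hull contains no other point of $M$. Hence, if they are the vertices of a box or of a rectangle, its edges form a basis of $L$, respectively of the intersection of $L$ with the plane of the rectangle.

\emph{Case 1: $k>4$.} Some face of the box with vertices $(\pm x,\pm y,\pm z)$ has three vertices in $M$. Since $M$ is a coset it has four, and by symmetry $k=8$. So $L=2x\Z\times2y\Z\times2z\Z$. The inclusion $\Lambda\subset L$ means that $v=(\frac1P,\frac1Q,\frac1R)$ with $P,Q,R$ even, say $0<P\le Q\le R$. The condition on $M\cap O$ is then equivalent to
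\[
\tfrac1P+\tfrac1Q+\tfrac1R<1\le\tfrac1P+\tfrac1Q+\tfrac3R .
\]
The solutions are those of type I.

\emph{Case 2: $k=4$ and one coordinate vanishes}, say $z=0$. The intersection of $L$ with the horizontal plane is $2x\Z\times2y\Z$, and it contains $(1,1)$. So $v=(\frac1P,\frac1Q,0)$ with $P\le Q$ even, and $\Z^3\subset L$. In this plane the condition is $\frac1P+\frac1Q<1\le\frac1P+\frac3Q$, that is, $(P,Q)=(2,4)$, $(2,6)$ or $(4,4)$.

A third generator of $L$ has the form $(c_1,c_2,1/\ell)$, where $\ell$ is a positive integer and
\[
c_1\in\tfrac2{\ell P}\Z,\quad c_2\in\tfrac2{\ell Q}\Z,\quad |c_1|\le\tfrac1P,\quad |c_2|\le\tfrac1Q .
\]
The layer of $M$ at height $1/\ell$ misses $O$ if and only if
\[
|c_1|+|c_2|\le\tfrac1P+\tfrac1Q+\tfrac1\ell-1 .
\]
The solutions with $c_1=c_2=0$ give type II. The others have $P=\ell=2$, $c_1=0$ and $|c_2|=1/Q$, and give type II$'$. In all these cases the higher layers miss $O$ as well.

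\emph{Case 3: $k=4$ and $xyz\ne0$.} We may assume that $M\cap O$ consists of the points $\pm(x,y,0)\pm(0,0,z)$, with $x\ge y>0$ and $z>0$. Let $\Pi$ be their plane. Then
\[
L\cap\Pi=\Z(2x,2y,0)+\Z(0,0,2z).
\]
Write $z=1/R$ and $u=(x,y)=(\alpha,\beta)/Q$, with $\alpha\ge\beta$ coprime positive integers. The inclusion $\Lambda\cap\Pi\subset L$ says that $Q$ is an even integer and $R$ is an integer, which is even if $\alpha+\beta$ is odd. The linear form $\alpha Y-\beta X$ has kernel $\Pi$. It maps $\Lambda$ onto $\Z$, and $L$ onto $\frac1\ell\Z$, where $\ell=[L:L_v]$. Comparing covolumes gives $[L:\Lambda]=QR\ell/2$.

Put $\tau=x+y$ and $\rho=1-z\ge1/2$. Inside $\Pi$ the condition on $M\cap O$ is equivalent to
\begin{equation}\label{plane}
\tau<\rho\le3\tau,\qquad \tau+3z\ge1 .
\end{equation}
Let $\overline M$ be the projection of $M$ to the $(X,Y)$-plane. It is invariant under $\Z^2$ and contains the odd multiples of $u$. Each of its points has a lift with $|Z|\le z$. Therefore
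\begin{equation}\label{square}
\text{the only points of $\overline M$ with $|X|+|Y|<\rho$ are $\pm u$.}
\end{equation}
Applied to $u-(1,0)$, this gives $x<1/2$.

The points of $\overline M$ on the line $\alpha Y-\beta X=1/\ell$ are spaced by $2u$. One of them has $\rho-2\tau\le X+Y<\rho$, and in particular $|X+Y|<\rho$. On this line
\[
(\alpha+\beta)(Y-X)+(\alpha-\beta)(X+Y)=2/\ell,
\]
so $Y-X>-\rho$. By \eqref{square} we must then have $Y-X\ge\rho$. Substituting, we obtain
\begin{equation}\label{strip}
\alpha\rho-(\alpha-\beta)\tau\le1/\ell .
\end{equation}

\emph{Case 3a: $\alpha=\beta=1$.} The solutions $(Q,R)$ of \eqref{plane} are those listed under type III. By \eqref{strip}, either $\ell=1$ or $\ell=R=2$. If $\ell=1$, then $M$ lies in the planes $X-Y\in\Z$, of which only $\Pi$ meets $O$. So all of type III occurs.

Let $\ell=R=2$, so that $\Z^3\subset L_v$. In the plane $X-Y=1/2$ there are points of $M$ with $|X+Y|\le\tau<1/2$, hence with $|X|+|Y|=1/2$. They must have $Z\in\frac12+\Z$. Thus $L=L_v+\Z(\frac12+c,c,0)$. Twice the new generator lies in $L_v$, so we can take $c=0$ or $c=1/Q$. Conversely, for these lattices every point of $M$ has $Z\in\frac12+\Z$ and $X-Y\in\frac12\Z$, so $M\cap O\subset\Pi$.

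The signed permutations preserving $M\cap O$ are generated by $-1$, the reflection in $Z=0$, and the exchange of $X$ and $Y$. The first two preserve $L$. The last replaces $c$ by $c+\frac12$ modulo $\frac2Q$, and so identifies the two choices exactly when $Q=6$ or $10$. This gives type III$'$.

\emph{Case 3b: $\alpha>\beta$.} We first show that $\tau<1/2$. Since $0<y<x<1/2$, the sum of $\cos2\pi jx+\cos2\pi jy$ over the odd residues $j$ modulo $Q$ is zero. Also $Q>2\alpha\ge4$, so some $j$ is different from $\pm1$. If $\tau\ge1/2$, then \eqref{square} gives $\|jx\|+\|jy\|\ge1/2$ for all odd $j$, with strict inequality for $j\ne\pm1$. All the terms of the sum are then non-positive and some are negative, a contradiction.

Next apply \eqref{square} to $3u-(1,0)$, to get $|3x-1|+3y\ge\rho$. Since $3\tau-1<1/2$, this forces $x<1/3$ and
\begin{equation}\label{diff}
x-y\le z/3\le1/6 .
\end{equation}
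The left side of \eqref{strip} exceeds $\beta/2$, so $\beta=\ell=1$. Moreover $(\alpha-1)\tau=(\alpha+1)(x-y)$. Hence \eqref{strip} and \eqref{diff} give $\frac\alpha2-\frac{\alpha+1}6\le1$, that is, $\alpha\le3$.

Let $\alpha=2$. Then $R$ is even and $2\rho\le1+\tau<3/2$, so $R=2$. Now \eqref{plane} reads $6<Q\le18$, which is type IV. Conversely, in type IV a point of $M\cap O$ has $|Z|=1/2$. Hence it has $|2Y-X|<1$ and lies in $\Pi$.

Let $\alpha=3$. Then \eqref{diff} gives $Q\ge6R$, and \eqref{strip} gives $2-3/R\le8/Q$. So $R=2$ and $Q=12$, $14$ or $16$. For $Q=14$ and $Q=16$ the point $5u-(1,0)$ violates \eqref{square}. For $Q=12$ we have $3u\equiv(-\frac14,\frac14)$ and $5u\equiv(\frac14,\frac5{12})$ modulo $\Z^2$, so the condition holds. This is type V.

Finally, the argument of Lemma \ref{conseq}(2) shows that none of these cosets contains $(0,0,1)$. By \eqref{inverse}, $M/\Lambda$ is therefore a symmetric coset $\X\subset(\Q/\Z)^4$ not containing $0$. It is the complement of a subgroup of index two in the group that it generates. Let $\tG$ be the dual of the latter group, let the $\gamma_j$ be the four coordinates, and let $\sigma$ be the element defined by the subgroup of index two. This is the unique family with the given $M$. The entries of the table are distinguished by $M\cap O$, by $n$, by whether $(0,0,\frac12)\in L$ in types II and II$'$, and as explained above in type III$'$.
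\end{proof}

\begin{proposition}\label{four}
Let $r=4$. If there is exactly one class, and it is not exceptional, then $n\le16$.
\end{proposition}

\begin{proof}
We have $M\cap O=\{\pm v\}$. If $v=0$, then $M=L$. Minkowski's theorem gives $\frac43=\operatorname{vol}O\le8\cdot\frac2n$, so $n\le12$. Otherwise $|v|\ge1/3$, and by Lemma \ref{degree}
\[
nB=12(1-|v|)\le8 .
\]

\emph{Suppose that some $\gamma_j$, say $\gamma_1$, has order two.} Write $\gamma_j=\gamma_j'+\gamma_j''$, where the order of $\gamma_j'$ is a power of two and that of $\gamma_j''$ is odd. Since $w(\gamma_j)=w(\gamma_j')w(\gamma_j'')$, and similarly for $\gamma_1+\gamma_j$, we have
\[
B=1-w(\gamma_1)+\sum_{j=2}^4\big(w(\gamma_1+\gamma_j')-w(\gamma_j')\big)\,w(\gamma_j'').
\]
The $j$-th term vanishes if $\gamma_j'$ has order at least $4$.

If $\gamma_1=\sigma$, this term is negative only when $\gamma_j'=0$. It then equals $-\frac32w(\gamma_j'')\ge-\frac16$. So $B\ge1$.

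If $\gamma_1\ne\sigma$, it is negative only when $\gamma_j'\in\{0,\gamma_1+\sigma\}$, and it then equals $-\frac34w(\gamma_j'')$. In this case $\gamma_j''\neq0$. Indeed $\gamma_j\ne0$, and if $\gamma_j=\gamma_1+\sigma$, every odd character would vanish on $\gamma_1$ or on $\gamma_j$, so none would be moving. Hence $B\ge\frac34-\frac3{12}=\frac12$, and $n\le16$.

\emph{Suppose from now on that all $m_j\ge3$.} If $\gamma_1+\gamma_2\ne\sigma$, then
\begin{equation}\label{wh}
w(\gamma_1+\gamma_2)\ge-|x|/2 .
\end{equation}
Indeed, if the left side is negative, it equals $-2/m^2$ with $m\ge4$, and $x$ is an odd multiple of $1/m$. The same holds for $\gamma_1+\gamma_3$ and $y$, and for $\gamma_1+\gamma_4$ and $z$.

Assume that none of these three sums is $\sigma$. Any three of the $\gamma_j$ generate $\tG$, so at most two have order $3$. Hence $\sum w(\gamma_j)\le\frac29+\frac2{16}=\frac{25}{72}$, and
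\[
n\le\frac{12(1-|v|)}{47/72-|v|/2}\le\frac{576}{35}<17,
\]
because the fraction decreases with $|v|\in[\frac13,1)$.

There remains the case $\gamma_1+\gamma_2=\gamma_3+\gamma_4=\sigma$. Then $|x|=1/2$ and $\kappa=|y|+|z|<1/2$, so the other two sums differ from $\sigma$. The group is generated by $\gamma_1,\gamma_3,\sigma$, and if $m_1=m_3=4$ its order is at most $32$. So we may assume $m_1\ne4$, and then $m_2\ne4$.

If one of $m_1,m_2$ is odd, equal to $m$, then $w(\gamma_1)+w(\gamma_2)=1/(2m^2)$. Otherwise both are at least $6$. In either case $w(\gamma_1)+w(\gamma_2)\le\frac1{18}$. In the same way $w(\gamma_3)+w(\gamma_4)\le\frac18$, allowing for order $4$. By \eqref{wh}, $B\ge\frac{23}{72}-\frac\kappa2$.

Since $(-x,3y,3z)=3v-(4x,0,0)$ lies in $M$, either $\kappa\ge1/6$ or $\kappa=0$. In the first case
\[
n\le\frac{6-12\kappa}{23/72-\kappa/2}\le\frac{288}{17}<17 .
\]
In the second case all the entries of the moving characters are $1/4$ or $3/4$. So $4$ divides every $m_j$, $n$ is even, and $m_1,m_2\ge8$. Then $B\ge\frac12-\frac1{32}-\frac18=\frac{11}{32}$ and $n=6/B<18$. Thus $n\le16$.
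\end{proof}

We now pass to $r\ge5$.

\begin{proposition}\label{noexc}
If $r\ge5$ and $\sZ$ is totally geodesic, then no class is exceptional.
\end{proposition}

\begin{proof}
Suppose that $\chi$ belongs to an exceptional class, with support $S=\{1,2,3,4\}$. By Lemma \ref{conseq}(1) and Proposition \ref{list}, we may assume that the corresponding $M$ is in Table \ref{table}. Let $H\cong L/\Lambda$ be the group of characters that are supported in $S$ and vanish on $\sigma$. For $j\in S$, let $h_j$ be the order of the image of $H$ under the $j$-th coordinate. By \eqref{inverse}, the vectors $(2x,2y,0)$ and $(0,0,2z)$ of $L$ give the elements
\[
\xi=(x+y,\ x-y,\ y-x,\ -x-y),\qquad \eta=(z,-z,-z,z)
\]
of $H$. One of the following holds.
\begin{enumerate}
\item[(a)] All the $h_j$ are even and at least $4$. This is the case in type I (use $\eta$), in types II and II$'$ (use $(0,\frac2Q,0)\in L$), and in types IV and V (where $z=\frac12$ and $0<x\pm y<\frac12$).
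\item[(b)] The type is III or III$'$. Then $\xi=(\frac2Q,0,0,-\frac2Q)\ne0$, and all $h_j\ge2$.
\end{enumerate}
In both cases $2H\ne0$, since $(Q,R)=(4,2)$ does not occur in (b).

Choose an odd character $\psi_0$ with $\|\psi_0(\gamma_5)\|\ge1/4$. Put $T=S_{\psi_0}\setminus S$ and $\Psi=\psi_0+H\subset\X$. For $\psi\in\Psi$ write $\psi_j=\psi(\gamma_j)$ and $N(\psi)=\sum_{j\in S}\|\psi_j\|$. If $\psi$ is not moving, then $N(\psi)\le3/4$. If $\psi$ is moving, \eqref{hall} for $\chi$ and $\psi$ shows that $S\not\subset S_\psi$, so $N(\psi)\le3/2$.

\emph{Claim: for each $j\in S$ there is a moving $\psi\in\Psi$ with $\psi_j\ne0$.}

In case (a) the mean of $N$ on $\Psi$ is $1$. So at least a third of the elements of $\Psi$ are moving, while at most a quarter have $\psi_j=0$.

In case (b) the mean of $N$ is at least $8/9$, so some $\psi\in\Psi$ is moving. Suppose that $\psi_j=0$. If $j=1$ or $4$, then $\psi+\xi$ has non-zero $j$-th entry. It is moving, because the fractional part is subadditive and so $d_{\pm(\psi+\xi)}\ge d_{\pm\psi}$. If $j=2$ or $3$, the $j$-th entries of the elements of $\Psi$ fill a non-trivial subgroup, so some $\psi'\in\Psi$ has $\|\psi'_j\|\ge1/3$. On $\psi'+\langle\xi\rangle$ the $j$-th entry is constant, and the mean of $N$ is at least $\frac13+\frac49>\frac34$. So one of these characters is moving. This proves the claim.

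Let $S_i'\cup T$, for $1\le i\le e$, be the supports of the classes that meet $\Psi$. The $S_i'$ are proper subsets of $S$ which cover $S$, so $e\ge2$. Condition \eqref{hall} for these classes together with that of $\chi$ gives
\[
\sum_{i=1}^e(\#S_i'+\#T-3)\le\#T .
\]
If $\#T\ge3$, the left side is at least $4+\#T-3$, which is impossible. Every term is positive, so $\#T=e=2$ and $\#S_1'=\#S_2'=2$.

Consider now the function $\sum_{j\in S}\sin^2\pi\psi_j$. Its mean on $\Psi$ is $2$, because all $h_j\ge2$. It is at most $2$ for moving $\psi$, since only two terms are non-zero. It is less than $2$ for non-moving $\psi$, by the elementary inequality $\sin^2\pi u\le\frac52\|u\|$. So every $\psi\in\Psi$ is moving and has $\psi_j\in\{0,\frac12\}$ for all $j\in S$. This contradicts $2H\ne0$.
\end{proof}

\begin{proposition}\label{five}
If $r\ge5$ and $\sZ$ is totally geodesic, then $n\le16$, $p\le16$, $r\le12$ and $\dim\sZ\le6$.
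\end{proposition}

\begin{proof}
By Proposition \ref{noexc} the inequalities \eqref{ineq} hold. Any $r-1$ of the $\gamma_j$ generate $\tG$, so at least two of the $m_j$ are even. By \eqref{means}, $f\ge(4r+1)/18$.

Let $r\ge10$. The second inequality in \eqref{ineq} gives $n\le9(r-3)/(4r-26)<5$. It also excludes $n=4$, because then $f\ge r/4$.

Suppose that $\tG$ is cyclic. A faithful character $\chi$ is odd and has full support. If $\#\tG=2$, then $\|\chi\|>3$. If $\#\tG=4$, then $\|\chi\|>2$ and $2\chi\neq0$. Both are impossible. If $\#\tG=6$, then $\|\chi\|>1$, so $\chi$ is moving, and by \eqref{hall} $3\chi$ is not. Hence at most two entries of $\chi$ are odd multiples of $1/6$, and $\|\chi\|\ge(r-2)/3>2$. This is again impossible.

So $\tG=(\Z/2\Z)^2$. The supports of its two odd characters cover $\{1,\dots,r\}$ and have at most six elements each. Therefore $r\le12$, $p\le4$ and $\dim\sZ\le6$.

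Now let $5\le r\le9$. Then $\dim\sZ\le6$, and the first inequality in \eqref{ineq} gives $n\le24(r-3)/(4r-17)\le16$. For odd $m_j$ we have $4f_j\ge1-\frac1{3m_j}$ and $\sigma\notin\langle\gamma_j\rangle$. Together with \eqref{means} and \eqref{dimp}, this gives $6nf\ge n(r+1)+p$. So \eqref{ineq} and \eqref{dimp} yield
\[
p+n(r-5)\le8(r-3),\qquad p+n(r-8)\le3(r-3),\qquad 2p\le n(r-2).
\]
These imply $p\le16$, unless $r=n=7$ and $p=17$. In that case \eqref{dimp} shows that all odd characters have $s_\chi\ge6$. By \eqref{hall} there is at most one class, so $n(f-1)\le2$ by the proof of Lemma \ref{conseq}(3). This contradicts $f\ge29/18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Conditions (1) and (2) are equivalent by Theorem \ref{criterion}. The map $\mult$ is the codifferential of $\Phi:\T\to D$, so it is generically injective exactly when $\dim\sZ=\dim D$. By Theorem \ref{criterion}, this happens exactly when $\sZ$ is totally geodesic and no class is exceptional.

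By Theorem \ref{criterion} and Propositions \ref{noexc} and \ref{list}, the totally geodesic families with an exceptional class are precisely those of Table \ref{table}. They have $\dim\sZ=1=r-3$, while $\dim D$ is $2$ or $4$. The last assertion follows from Propositions \ref{four} and \ref{five}, since $p\le n$ when $r=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The bounds on $r$ and $\dim\sZ$ are in Proposition \ref{five}, and $\tg\le2p+1$ by \eqref{dimp}. By Theorem \ref{C}, it remains to bound $p$ and $n$ for the families of Table \ref{table}. For these $p\le n$, with equality if and only if all odd characters have full support.

The only entry with $n>24$ is that of type I with $(P,Q,R)=(2,8,8)$. It has $n=32$ and $p=24$, see Example 2. The entries with $n=24$ are those of type I with $(2,4,12)$, $(4,4,6)$ or $(2,6,8)$, and those of type III$'$ with $Q=12$. Except for $(2,6,8)$, they contain a permutation of the point $(\frac14,\frac14,\frac12)$. By \eqref{inverse} this point gives an odd character with a zero entry, so $p<24$. The entry $(2,6,8)$ has $p=24$, see Example 3.

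Examples 2 and 5 show that all the bounds are attained.
\end{proof}

We close with the examples.

\medskip
\noindent{\bf Example 1.} $r=4$, $b=4$, $\tg=7$, $g=3$, $\tG=\Z/8\Z$. The curves are
\[
w^8=(\zeta-t_1)(\zeta-t_2)^3(\zeta-t_3)^5(\zeta-t_4)^7 .
\]
The four odd characters form the orbit of $\frac18(1,3,5,7)$ under the Klein group. So $\sZ$ is a Shimura curve in $\A_4^\delta$, although $\dim(S^2V_-)^{\tG}=2$. This is the exceptional family with the smallest group, of type II with $(P,Q,\ell)=(2,4,1)$.

\medskip
\noindent{\bf Example 2.} $r=4$, $b=0$, $\tg=49$, $g=25$, $\tG=(\Z/8\Z)^2$, $\sigma=(4,4)$. The local monodromies are $(1,0)$, $(3,4)$, $(0,1)$, $(4,3)$, so the equations are
\begin{align*}
w_1^8&=(\zeta-t_1)(\zeta-t_2)^3(\zeta-t_4)^4,\\
w_2^8&=(\zeta-t_2)^4(\zeta-t_3)(\zeta-t_4)^3 .
\end{align*}
Each $\langle\gamma_j\rangle$ has order $8$ and does not contain $\sigma$. So $b=0$ and $2\tg-2=64\cdot\frac32$. The odd characters are $\frac18(i,4-i,j,4-j)$ with $i+j$ odd. The moving ones are
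\[
\pm\tfrac18(1,3,6,6),\quad\pm\tfrac18(3,1,6,6),\quad\pm\tfrac18(6,6,1,3),\quad\pm\tfrac18(6,6,3,1).
\]
They form one class, of type I with $(P,Q,R)=(2,8,8)$. So $\sZ$ is a Shimura curve in $\A_{24}$. In particular the constant $M(N)$ of \cite{F} can be taken equal to $49$ for all $N$, and no smaller value works for $N=8$.

\medskip
\noindent{\bf Example 3.} $r=4$, $b=4$, $\tg=47$, $g=23$, $\tG=\Z/48\Z$. The curves are
\[
w^{48}=(\zeta-t_1)^{43}(\zeta-t_2)^{29}(\zeta-t_3)^{13}(\zeta-t_4)^{11}.
\]
The character $\chi=\frac1{48}(43,29,13,11)$ has $v=(\frac12,\frac16,\frac18)$. It has order $48$, so it generates the character group of the family of type I with $(P,Q,R)=(2,6,8)$. The moving odd characters are $\pm\chi$, $\pm7\chi$, $\pm17\chi$, $\pm23\chi$. All the odd characters have full support, so $p=24$.

\medskip
\noindent{\bf Example 4.} $r=4$, $\tG=\Z/4m\Z$, with local monodromies $1$, $2m-1$, $2m-1$, $1$. Since $\gamma_1+\gamma_2=\gamma_1+\gamma_3=\sigma$, every point of $M$ has $X,Y\in\frac12+\Z$. Hence $M\cap O=\emptyset$ and $\sZ$ is a point, while $p=2m$ is arbitrarily large.

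\medskip
\noindent{\bf Example 5.} $r=12$, $b=0$, $\tg=9$, $g=5$, $\tG=(\Z/2\Z)^2$, $\sigma=(1,1)$. The equations are
\[
w_1^2=\prod_{j=1}^6(\zeta-t_j),\qquad w_2^2=\prod_{j=7}^{12}(\zeta-t_j).
\]
This is the classical case in which the Prym is the product of two independent Jacobians of genus two. So $\sZ$ is a Shimura subvariety of $\A_4$ of dimension $6$.

\begin{thebibliography}{99}

\bibitem{BELL} J.~Brakensiek, C.~Eur, M.~Larson, S.~Li, \emph{Kapranov degrees}, preprint, 2023.

\bibitem{CFG} E.~Colombo, P.~Frediani, A.~Ghigi, \emph{On totally geodesic submanifolds in the Jacobian locus}, Internat. J. Math. 26 (2015).

\bibitem{CFGP} E.~Colombo, P.~Frediani, A.~Ghigi, M.~Penegini, \emph{Shimura curves in the Prym locus}, Commun. Contemp. Math. 21 (2019); arXiv:1706.02364.

\bibitem{CGP} D.~Conti, A.~Ghigi, R.~Pignatelli, \emph{Some evidence for the Coleman--Oort conjecture}, RACSAM 116 (2022); arXiv:2102.12349.

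\bibitem{DM} P.~Deligne, G.~D.~Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem{EKZ} A.~Eskin, M.~Kontsevich, A.~Zorich, \emph{Lyapunov spectrum of square-tiled cyclic covers}, J. Mod. Dyn. 5 (2011), 319--353.

\bibitem{Fe} M.~Fedorchuk, \emph{Cyclic covering morphisms on $\overline M_{0,n}$}, arXiv:1105.0655.

\bibitem{F} P.~Frediani, \emph{Abelian covers and the second fundamental form}, arXiv:2105.07947.

\bibitem{FGP} P.~Frediani, A.~Ghigi, M.~Penegini, \emph{Shimura varieties in the Torelli locus via Galois coverings}, Int. Math. Res. Not. (2015); arXiv:1402.0973.

\bibitem{FG} P.~Frediani, G.~P.~Grosselli, \emph{Shimura curves in the Prym loci of ramified double covers}, arXiv:2007.09646.

\bibitem{FGM} P.~Frediani, G.~P.~Grosselli, A.~Mohajer, \emph{Higher dimensional Shimura varieties in the Prym loci of ramified double covers}, arXiv:2101.09016.

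\bibitem{L} S.~Lovett, \emph{MDS matrices over small fields: a proof of the GM-MDS conjecture}, Proc. FOCS 2018; arXiv:1803.02523.

\bibitem{Moh1} A.~Mohajer, \emph{Shimura varieties and abelian covers of the line}, arXiv:2001.08536.

\bibitem{Moh2} A.~Mohajer, \emph{Families of Prym varieties of abelian coverings and Shimura varieties}, arXiv:2202.04788.

\bibitem{MZ} A.~Mohajer, K.~Zuo, \emph{On Shimura subvarieties generated by families of abelian covers of $\PP^1$}, J. Pure Appl. Algebra 222 (2018); arXiv:1402.1900.

\bibitem{Mo} B.~Moonen, \emph{Special subvarieties arising from families of cyclic covers of the projective line}, Doc. Math. 15 (2010), 793--819.

\bibitem{MO} B.~Moonen, F.~Oort, \emph{The Torelli locus and special subvarieties}, Handbook of Moduli, Vol.~II, International Press, 2013, 549--594.

\bibitem{R} J.~C.~Rohde, \emph{Cyclic coverings, Calabi--Yau manifolds and complex multiplication}, Lecture Notes in Math. 1975, Springer, 2009.

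\bibitem{ST} I.~Spelta, C.~Tamborini, \emph{Decomposable abelian $G$-curves and special subvarieties}, arXiv:2305.19030.

\bibitem{W} A.~Wright, \emph{Schwarz triangle mappings and Teichm\"uller curves: abelian square-tiled surfaces}, J. Mod. Dyn. 6 (2012); arXiv:1203.2683.

\bibitem{CO} \emph{On the Coleman--Oort conjecture}, preprint, 2026, arXiv:2612.29287.

\end{thebibliography}

\end{document}
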